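\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fd}{F_{\rm dmin}}
\newcommand{\Fw}{F_{\rm wmin}}

\title{The exact rate of convergence for the minimal distance of random linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hao, Huang, Livshyts and Tikhomirov proved that the distribution function of the minimal distance of a random linear code of constant rate in $\F^n$ is within $\exp(-c\sqrt n)$ of that of a minimum of independent binomial variables. We find the leading term of the difference, which comes from linearly dependent triples of light codewords. For binary codes of every rate, the uniform distance between the two functions has exact order $n^{-\gamma}e^{-\kappa n}$, with explicit $\gamma$ and $\kappa$. For $q\ge3$ we prove the corresponding lower bound at all rates, and the matching upper bound at low and at high rates. For all $q$ and all dimensions $k$, the distance is at most $C\exp(-c\min(k,n-k))$.
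\end{abstract}

\maketitle

\section{Introduction}

Fix a prime power $q$. A {\it linear code} of length $n$ and dimension $k$ is a $k$-dimensional subspace of $\F^n$, and its {\it rate} is $R=k/n$. The {\it weight} $\wt(x)$ of a vector is the number of its non-zero coordinates. The {\it minimal distance} of a linear code is the least weight of a non-zero codeword. We write
$$
B_d:=\{x\in\F^n:\ \wt(x)\le d\},\qquad \rho_d:=q^{-n}|B_d|,
$$
and $H_q(x):=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x)$. Logarithms without a subscript are natural.

By the Gilbert--Varshamov bound \cite{Gil,Var}, there are linear codes with minimal distance greater than $d$ and size of order $1/\rho_d$. A typical code behaves in the same way. If $\cC$ is uniformly distributed among the $k$-dimensional subspaces of $\F^n$, then its minimal distance $d_{\min}$ is concentrated near $\delta n$, where $\delta\in(0,1-1/q)$ solves $H_q(\delta)=1-R$; see \cite{BF}.

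A much finer description was given by Hao, Huang, Livshyts and Tikhomirov \cite{HHLT}. Up to proportionality, $\cC$ has $m:=\frac{q^k-1}{q-1}$ non-zero words. Let $w_{\min}$ be the least weight of $m$ independent uniform vectors in $\F^n$. Let $\Fd$ and $\Fw$ be the distribution functions of $d_{\min}$ and $w_{\min}$, and put
$$
\Delta(n,k):=\sup_{x\in\mathbb R}|\Fd(x)-\Fw(x)|,\qquad \lambda_d:=m\rho_d .
$$
The main theorem of \cite{HHLT} states that $\Delta(n,k)=O(e^{-c\sqrt n})$ when $R$ stays away from $0$ and $1$. It implies that linear codes beat the Gilbert--Varshamov bound by a factor of order $\sqrt n$, which was reproved in \cite{YZ1}. A factor of order $n$ had been known for non-linear codes \cite{JV,VW} and for some binary codes of rate $1/2$ \cite{GZ}. Recently Yuan and Zhu \cite{YZ2} and, for $q=2$, Saglam \cite{Sa} obtained the factor $n$ for linear codes of any rate. They show that the codewords of weight at most $d$ are usually linearly independent (up to proportionality) when $\lambda_d\le cn$. For lattices, Poisson approximation with error $e^{-cn}$ goes back to Schmidt \cite{Sc}; see also Klartag \cite{Kl}. The papers \cite{YZ2,Sa} concern existence, but their estimates can be combined with Schmidt's sieve to give $\Delta(n,k)\le e^{-cn}$ for some small $c>0$. The purpose of this paper is to find the true size of $\Delta(n,k)$.

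For a two-dimensional subspace $E\subset\F^n$, let $s_d(E)$ be the number of one-dimensional subspaces of $E$ contained in $B_d$. Define
$$
\tau_d:=q^{2(k-n)}\sum_{E:\ s_d(E)\ge3}\binom{s_d(E)-1}{2}.
$$
For $q=2$ this is, up to a factor $1+O(2^{-k})$, the expected number of triples $\{x,y,x+y\}$ of non-zero codewords of weight at most $d$. Next, put
$$
Z_3(z):=1+3(q-1)z^2+(q-1)(q-2)z^3,\qquad z_1:=\frac{\delta}{(q-1)(1-\delta)},
$$
let $z_3\in(0,1)$ be the minimizer of $z^{-3\delta}Z_3(z)$, and set
$$
\kappa:=2H_q(\delta)\log q-\log\big(z_3^{-3\delta}Z_3(z_3)\big),\qquad
\gamma:=\frac32\Big(1-\frac{\log z_3}{\log z_1}\Big).
$$
Our main result is the following.

\begin{theorem}\label{main}
Let $q$ be a prime power and let $R_1<R_2$ be in $(0,1)$. There is $c>0$ such that the following holds for all large $n$ and all $k$ with $R_1\le k/n\le R_2$. The constant $c$ and the implied constants depend only on $q,R_1,R_2$.
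\begin{enumerate}
\item[(i)] For every integer $d\ge0$ with $\lambda_d\le cn$,
$$
\Fd(d)-\Fw(d)=e^{-\lambda_d}\big(\tau_d+O(e^{-(\kappa+c)n})\big).
$$
Moreover, $\max_d\tau_de^{-\lambda_d}\asymp n^{-\gamma}e^{-\kappa n}$ and $\Delta(n,k)\ge c\,n^{-\gamma}e^{-\kappa n}$.
\item[(ii)] Assume that $q=2$, or that $R_2\le R_-(q)$, or that $R_1\ge R_+(q)$, where $R_\pm(q)\in(0,1)$ depend only on $q$. Then for every integer $d\ge0$,
$$
\Fd(d)-\Fw(d)=\tau_de^{-\lambda_d}+O(e^{-(\kappa+c)n}).
$$
Consequently,
$$
\Delta(n,k)=(1+o(1))\max_d\tau_de^{-\lambda_d}\asymp n^{-\gamma}e^{-\kappa n}.
$$
\end{enumerate}
\end{theorem}

The binary case is thus settled at all rates. There $z_3^2=\delta/(2-3\delta)$ and
$$
\kappa=2H_2(\delta)\log2+\Big(1-\frac{3\delta}2\Big)\log\Big(1-\frac{3\delta}2\Big)+\frac{3\delta}2\log\frac\delta2 .
$$
At rate $1/2$, for example, $\kappa\approx0.064$ and $\gamma\approx0.52$. The same function $\kappa$ appears in \cite[Appendix A]{Sa}, in a third moment bound taken from Kirshner and Samorodnitsky \cite{KS}. The influence of linear dependencies on the moments of the weight distribution was studied earlier by Linial and Mosheiff \cite{LM}.

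For $q\ge3$ the proof of (ii) covers all sufficiently low rates and all rates satisfying the explicit inequality \eqref{eq:cond} below. We expect (ii) to hold at the remaining rates as well, but we do not prove it. There we have part (i) and the next theorem, which needs no assumption on the rate.

\begin{theorem}\label{allk}
There are $c,C>0$ depending only on $q$ such that for all $1\le k\le n$,
$$
\Delta(n,k)\le C\exp\big(-c\min(k,n-k)\big).
$$
\end{theorem}

Since $\Fd(0)=0$ and $\Fw(0)\asymp q^{k-n}$, the exponent here has the right order whenever $k/n$ is bounded away from $0$. Theorem~\ref{main} also has a consequence for the Gilbert--Varshamov bound.

\begin{cor}\label{GV}
Let $q=2$, let $d/n\to\delta\in(0,1/2)$, and let $0<\kappa'<\kappa(\delta)$. For all large $n$ there is a binary linear code with minimal distance greater than $d$ and size at least $\frac{\kappa'}{2}\,n\,2^n/|B_d|$.
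\end{cor}

The constant obtained in \cite{Sa} is $\frac14(1-H_2(\delta))\log2$. Ours is smaller for small $\delta$ and larger for $\delta$ near $1/2$, where the ratio tends to $2$.

\medskip

The paper has four further sections. Section~\ref{s:aux} collects estimates for sums of light vectors. In Section~\ref{s:sieve} we expand $\PP\{d_{\min}>d\}$ to second order, using Whitney's broken circuit formula \cite{Wh} in the setting of the critical problem of Crapo and Rota \cite{CR}. The error of this expansion grows exponentially with $\lambda_d$, whereas Theorem~\ref{main}(ii) requires precision better than $e^{-\kappa n}$ up to $\lambda_d\approx\kappa n$. This is achieved in Section~\ref{s:repl}, where we pass from independent vectors to codewords one coordinate at a time, in the manner of Lindeberg \cite{Li}. The theorems and the corollary are deduced in Section~\ref{s:final}.

\section{Auxiliary results for sums of light vectors}\label{s:aux}

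This section estimates the probability that several linearly related vectors all lie in $B_d$. For $\delta\in(0,1-1/q)$ and $z\in(0,1]$, put
$$
\theta:=1-\frac{q\delta}{q-1},\qquad I:=(1-H_q(\delta))\log q,\qquad Z(z):=1+(q-1)z,\qquad t(z):=\frac{1-z}{Z(z)}.
$$
The function $z^{-\delta}Z(z)$ has minimum $q^{H_q(\delta)}$, attained at $z_1$. Also
\begin{equation}\label{eq:ident}
t(z_1)=(1-\delta)(1-z_1)=\theta,\qquad qZ_3(z)=Z(z)^3\big(1+(q-1)t(z)^3\big).
\end{equation}
Since $I$ is the relative entropy of a Bernoulli$(\delta)$ variable with respect to a Bernoulli$(1-1/q)$ variable, Pinsker's inequality and the $\chi^2$ bound give $\theta^2/2\le I\le(q-1)\theta^2$.

\begin{lem}\label{l:kappa}
For every $\delta\in(0,1-1/q)$ we have $\kappa\ge I-\log(1+(q-1)\theta^3)$ and
$$
c_q\min(I,\log q-I)\le\kappa<\min(I,\log q-I),
$$
where $c_q>0$ depends only on $q$. If $q=2$, then $(1+\theta)\kappa<I$.
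\end{lem}

\begin{proof}
The first bound follows by evaluating $z^{-3\delta}Z_3(z)$ at $z_1$. The strict upper bounds follow from $qZ_3(z)>Z(z)^3$ and $Z_3(z)>Z(z^3)$ for $0<z<1$.

Let $(u,v)\in\F^2$ have the law
\begin{equation}\label{eq:tilt}
\PP\{(u,v)=(a,b)\}=z_3^{\wt(a,b,a+b)}/Z_3(z_3).
\end{equation}
By symmetry and the choice of $z_3$, each of $u$, $v$, $u+v$ is non-zero with probability $\delta$, and is then uniform on $\F\setminus\{0\}$. The entropy of $(u,v)$ is $\log(z_3^{-3\delta}Z_3(z_3))$, so $\kappa$ is the mutual information of $u$ and $v$. If they were independent, $u+v$ would be non-zero with probability $(1-1/q)(1-\theta^2)\ne\delta$. Hence $\kappa>0$. As $\theta\to0$, the first bound gives $\kappa/I\to1$. As $\delta\to0$, the choice $z=\sqrt\delta$ gives $\kappa\ge\frac12\delta\log(1/\delta)-O(\delta)$, while $\log q-I=\delta\log(1/\delta)+O(\delta)$. The existence of $c_q$ follows by continuity.

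For $q=2$,
$$
\kappa=\tfrac14(1+3\theta)\log(1+3\theta)-(1+\theta)\log(1+\theta)-\tfrac14(1-\theta)\log(1-\theta),\qquad
I=\sum_{i\ge1}\frac{\theta^{2i}}{2i(2i-1)}.
$$
Differentiating twice in $\theta$ and using Taylor's formula, we get
$$
I-\kappa=\int_0^\theta\frac{6s(\theta-s)\,ds}{(1+3s)(1-s^2)}
\ge\frac6{1+3\theta}\sum_{i\ge1}\frac{\theta^{2i+1}}{2i(2i+1)}\ge\frac{2\theta I}{1+3\theta}.
$$
Thus $\kappa\le\frac{1+\theta}{1+3\theta}I<\frac I{1+\theta}$.
\end{proof}

Given $j\ge2$, $J\subset[n]$ and $y\in\F^n$, let $X_1,\dots,X_{j-1}$ be independent and uniform in $\F^n$. Let $X_j$ equal $y+X_1+\dots+X_{j-1}$ on $J$, and let its coordinates outside $J$ be uniform and independent of everything else. Define
$$
P_j:=\max_{J,y}\PP\{X_1,\dots,X_j\in B_d\},\qquad M(z):=z^{-d}(Z(z)/q)^n.
$$
Note that $\rho_d\le M(z)$ for all $z\in(0,1]$.

\begin{lem}\label{l:tilt}
For all $\zeta_1,\dots,\zeta_j\in(0,1]$,
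\begin{equation}\label{eq:Pj}
P_j\le\prod_{i=1}^jM(\zeta_i)\cdot\Big(1+(q-1)\prod_{i=1}^jt(\zeta_i)\Big)^n.
\end{equation}
If $j=2$ and $s:=|\{i\in J:\ y_i\ne0\}|+n-|J|$, then
\begin{equation}\label{eq:pair}
\PP\{X_1,X_2\in B_d\}\le M(z_1)\exp\big(-\theta^2s/(8q)\big).
\end{equation}
\end{lem}

\begin{proof}
The probability in the definition of $P_j$ is at most $\E\prod_i\zeta_i^{\wt(X_i)-d}$, which factors over the coordinates. A coordinate outside $J$ contributes $\prod_i(Z(\zeta_i)/q)$. By orthogonality of characters, a coordinate in $J$ contributes the same product multiplied by $1+(q-1)\prod_it(\zeta_i)$ if $y$ vanishes there, and by $1-\prod_it(\zeta_i)$ otherwise. This proves \eqref{eq:Pj}.

For \eqref{eq:pair}, take $\zeta_1=\zeta_2=\sqrt{z_1}$. A coordinate in $J$ contributes $Z(z_1)/q$ if $y$ vanishes there, and $(Z(z_1)-(1-\sqrt{z_1})^2)/q$ otherwise. A coordinate outside $J$ contributes the average of these two numbers with weights $1/q$ and $1-1/q$. It remains to use $Z(z_1)\le q$ and $1-\sqrt{z_1}\ge\theta/2$.
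\end{proof}

The next estimate is needed only for Theorem~\ref{allk}. For $d/n$ fixed, an exponential bound of this kind is \cite[Lemma 3.3]{YZ1}.

\begin{lem}\label{l:uniform}
Let $1\le d\le n$ and let $x_1,x_2$ be independent and uniform in $B_d\setminus\{0\}$. For every $y\in\F^n$,
$$
\PP\{x_1+x_2+y\in B_d\}\le C\max(\rho_d,|B_d|^{-1})^c,
$$
where $c,C>0$ depend only on $q$.
\end{lem}

\begin{proof}
We use the fact that a binomial variable $W$ satisfies $\PP\{W\le\lceil\E W\rceil\}\ge1/2$; see \cite{KB}. If $d\ge(1-1/q)n$, then $\rho_d\ge1/2$ and there is nothing to prove. Otherwise take $\delta:=d/n$ and $K:=n\min(I,\log q-I)$. With $W$ binomial with parameters $n$ and $\delta$,
$$
\rho_d=e^{-nI}\,\E\big(z_1^{d-W}\mathbf 1_{\{W\le d\}}\big).
$$
If $\delta\le\frac12(1-1/q)$, then $K\ge cd$, and the expectation is at least $\PP\{W=d\}\ge c/\sqrt d$. In the other case $K\ge c\theta^2n$ and $\log(1/z_1)\le C\theta$. By Chebyshev's inequality $\PP\{d-2\sqrt d\le W\le d\}\ge1/4$, so the expectation is at least $\frac14z_1^{2\sqrt d}$. In both cases
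$$
\rho_d\ge\exp(-nI-C-C\sqrt K).
$$
By \eqref{eq:ident} and \eqref{eq:Pj} with all $\zeta_i=z_3$, we have $P_3\le e^{-2nI-\kappa n}$. Lemma~\ref{l:kappa} now shows that the probability in question is at most $4P_3/\rho_d^2\le Ce^{-cK}$. Finally, $\log|B_d|\le n(\log q-I)$ and $\log(1/\rho_d)\le C(nI+1)$.
\end{proof}

From now on, except in Section~\ref{s:sieve} and in the proof of Theorem~\ref{allk}, we work in the setting of Theorem~\ref{main}. Thus $n$ is large, $e^{-In}=q^{-k}$, and constants may depend on $q,R_1,R_2$. By Lemma~\ref{l:kappa},
\begin{equation}\label{eq:small}
q^{-k}+q^{k-n}\le e^{-(\kappa+c)n}.
\end{equation}
Call an integer $d$ {\it central} if $1/n\le\lambda_d\le n^2$.

\begin{prop}\label{p:central}
Every central $d$ satisfies $d=\delta n+O(\log n)$, $\lambda_{d\pm1}\asymp\lambda_d$, and
\begin{equation}\label{eq:tau}
\tau_d\asymp\lambda_d^{3-2\gamma}\,n^{-\gamma}e^{-\kappa n},
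\end{equation}
and there is a central $d$ with $\lambda_d\asymp1$. For central $d$ and each fixed $j$,
\begin{equation}\label{eq:P34}
\begin{gathered}
P_3\le n^{O(1)}q^{-2k}e^{-\kappa n},\qquad P_4\le q^{-3k}e^{-(\kappa+c)n},\\
P_j\le n^{O_j(1)}q^{-jk}\big(1+(q-1)\theta^j\big)^n.
\end{gathered}
\end{equation}
Moreover, for independent uniform $X,Y,Y'\in\F^n$,
\begin{equation}\label{eq:overlap}
\PP\{X,\,Y,\,Y',\,X+Y,\,X+Y'\in B_d\}\le q^{-3k}e^{-(\kappa+c)n}.
\end{equation}
\end{prop}

\begin{proof}
We use the local limit theorem \cite[\S22]{BR} in the following form. Let $W$ be a sum of $n$ i.i.d.\ vectors whose support is a fixed finite set that contains $0$ and generates a lattice $\Lambda$ of full rank in $\mathbb R^s$. Assume that the atoms have probabilities bounded away from $0$. Then $\PP\{W=w\}=O(n^{-s/2})$ for all $w$, and $\PP\{W=w\}\asymp n^{-s/2}$ for $w\in\Lambda$ within distance $\sqrt n$ of $\E W$.

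Let $d=\delta n+O(\log n)$. With $W$ binomial with parameters $n$ and $\delta$, we have $\rho_d=M(z_1)\E(z_1^{d-W}\mathbf 1_{\{W\le d\}})$. Hence
\begin{equation}\label{eq:lambda}
\lambda_d\asymp n^{-1/2}z_1^{\delta n-d}.
\end{equation}
As $\lambda_d$ is increasing in $d$, this gives the assertions about $d$ and $\lambda_d$. It also gives $M(z_1)\le n^{O(1)}q^{-k}$ for central $d$.

Let $N$ be the number of pairs $(x,y)$ with $x,y,x+y\in B_d$. Let $W=(W_1,W_2,W_3)$ be the weights of $x,y,x+y$ when the coordinates of $(x,y)$ are i.i.d.\ with the law \eqref{eq:tilt}. Then
$$
N=Z_3(z_3)^n\,\E\big(z_3^{-W_1-W_2-W_3}\mathbf 1_{\{W_1,W_2,W_3\le d\}}\big)\asymp n^{-3/2}z_3^{-3d}Z_3(z_3)^n.
$$
Indeed, $\Lambda=\mathbb Z^3$ for $q\ge3$, and $\Lambda$ consists of the integer vectors with even sum for $q=2$, so $\Lambda$ contains $(d,d,d)$ or $(d,d,d-1)$. By \eqref{eq:lambda},
$$
q^{2(k-n)}N\asymp n^{-3/2}z_3^{3(\delta n-d)}e^{-\kappa n}\asymp\lambda_d^{3-2\gamma}n^{-\gamma}e^{-\kappa n}.
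$$
At most $(q+1)|B_d|$ of the pairs are linearly dependent, and they are negligible by \eqref{eq:small}. A plane $E$ with $s_d(E)=s$ is spanned by exactly $(q-1)s(s-1)(s-2)$ of the pairs. Since $s\le q+1$, we obtain \eqref{eq:tau}.

The bounds \eqref{eq:P34} follow from \eqref{eq:Pj} with the choices $(z_3,z_3,z_3)$, $(z_3,z_3,z_3,z_1)$ and $(z_1,\dots,z_1)$. In the second case the exponential gain comes from $\theta\,t(z_3)^3<t(z_3)^3$.

For \eqref{eq:overlap}, fix a small $\eta>0$. The event $\{\wt(X)\le\eta n\}$ contributes at most
$$
q^{(H_q(\eta)-1)n}\rho_d^2\le n^{O(1)}q^{-3k}q^{(H_q(\eta)-H_q(\delta))n}.
$$
This is small enough for a suitable $\eta$, because $\kappa<H_q(\delta)\log q$. By \eqref{eq:pair} applied to $Y'$ given $X$, the complementary event contributes at most $P_3M(z_1)e^{-\theta^2\eta n/(8q)}$.
\end{proof}

\section{A second order sieve}\label{s:sieve}

In this section $1\le k\le n$ are arbitrary. Let $\cP$ be a set of $\nu\ge1$ one-dimensional subspaces of $\F^n$, which we call {\it points}, and let $S$ be their union with $0$ removed. Put
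$$
p:=\frac{q^k-1}{q^n-1},\qquad \mu:=\nu p,\qquad T:=\sum_{E:\ s(E)\ge3}\binom{s(E)-1}2,
$$
where $s(E)$ counts the points of $\cP$ in the two-dimensional subspace $E$. For $x_1,x_2,\dots$ independent and uniform in $S$, let
$$
\beta_i:=\PP\{x_1+\dots+x_i\in S\},\qquad \omega:=\PP\{x_1+x_2\in S,\ x_1+x_3\in S\}.
$$
The section is devoted to the following statement.

\begin{prop}\label{p:sieve}
We have
\begin{equation}\label{eq:sieve1}
\big|\PP\{\cC\cap S=\emptyset\}-e^{-\mu}\big|\le e^{q\mu}\Big(q^{-k}+\frac1\nu+\sup_{i\ge2}\beta_i\Big)
\end{equation}
and
\begin{multline}\label{eq:sieve2}
\big|\PP\{\cC\cap S=\emptyset\}-e^{-\mu}(1-Tp^2)\big|\\
\le e^{q\mu}q^{-k}+e^\mu\Big(\mu p+q^2\mu^3\omega+q^2\mu^4\beta_2^2+\sum_{i\ge3}\frac{(q-1)^i\mu^i\beta_i}{i!}\Big).
\end{multline}
\end{prop}

Order $\cP$ linearly. A {\it circuit} is a minimal linearly dependent set of points; it has at least three elements. A {\it broken circuit} is a circuit in $\cP$ with its least element removed. Call a subset of $\cP$ {\it free} if it contains no broken circuit. Free sets are linearly independent. The next lemma is a form of Whitney's formula.

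\begin{lem}\label{l:whitney}
For every subspace $V\subset\F^n$, the sum of $(-1)^{|A|}$ over the free sets $A$ contained in $V$ equals $\mathbf 1_{\{V\cap S=\emptyset\}}$.
\end{lem}

\begin{proof}
If $V\cap S=\emptyset$, only $A=\emptyset$ contributes. Otherwise let $x$ be the least point of $\cP$ in $V$. No broken circuit in $V$ contains $x$, since the removed point would lie in $V$ and precede $x$. Hence adding or removing $x$ is a sign-reversing involution on the free sets in $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sieve}]
The probability that $\cC$ contains $j$ given independent points is $\pi_j=\prod_{i<j}\frac{q^k-q^i}{q^n-q^i}$ for $j\le k$, and $\pi_j=0$ for $j>k$. For $i<k$, the $i$-th factor lies between $p(1-q^{i-k})$ and $p$. Hence $0\le p^j-\pi_j\le p^jq^{j-k}$ for all $j$. Let $a_j$ be the probability that the points spanned by $x_1,\dots,x_j$ are distinct and form a free set. There are $\nu^ja_j/j!$ free sets of size $j$, so Lemma~\ref{l:whitney} gives
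\begin{equation}\label{eq:series}
\Big|\PP\{\cC\cap S=\emptyset\}-\sum_{j\ge0}\frac{(-\mu)^j}{j!}a_j\Big|\le e^{q\mu}q^{-k}.
\end{equation}

For $\alpha\subset[j]$ with $|\alpha|=i\ge2$, let $D_\alpha$ be the event that the points spanned by $x_s$, $s\in\alpha$, are distinct and form a broken circuit. On $D_\alpha$, some combination of these vectors with non-zero coefficients, the first equal to $1$, lies in $S$. Since $S$ is invariant under scaling, $\PP(D_\alpha)\le(q-1)^{i-1}\beta_i$. Therefore
$$
1-a_j\le\frac1\nu\binom j2+\sum_{i\ge2}\binom ji(q-1)^{i-1}\beta_i\le q^j\Big(\frac1\nu+\sup_{i\ge2}\beta_i\Big),
$$
which proves \eqref{eq:sieve1}.

Two points form a broken circuit exactly when neither is the least point of $\cP$ in their span. So $\PP(D_\alpha)=\sigma:=2T/\nu^2$ when $|\alpha|=2$. For distinct pairs $\alpha,\alpha'$, the probability of $D_\alpha\cap D_{\alpha'}$ is at most $q^2\omega$ if the pairs overlap, and at most $q^2\beta_2^2$ if they do not. The first two Bonferroni inequalities give
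$$
\Big|1-a_j-\binom j2\sigma\Big|\le\frac1\nu\binom j2+3\binom j3q^2\omega+3\binom j4q^2\beta_2^2+\sum_{i\ge3}\binom ji(q-1)^{i-1}\beta_i.
$$
Substituting this into \eqref{eq:series} and using $\sum_j\binom ji\frac{x^j}{j!}=e^x\frac{x^i}{i!}$, we get \eqref{eq:sieve2}.
\end{proof}

For $S=B_d\setminus\{0\}$ we have $\mu=m(|B_d|-1)/(q^n-1)$. Hence
\begin{equation}\label{eq:mu}
0\le\lambda_d-\mu\le q^{k-n},\qquad 0\le e^{-\lambda_d}-(1-\rho_d)^m\le\lambda_d^2/m.
\end{equation}

\section{Comparison by replacement of coordinates}\label{s:repl}

Here we treat the values of $\lambda_d$ that the sieve does not reach. Throughout the section $d$ is central and $\rho:=\rho_d$. Let $\cM$ be a set of pairwise non-proportional non-zero vectors in $\F^k$, and put $\lambda:=|\cM|\rho$. Let $g_1,\dots,g_n\in\F^k$ and $U_{a,i}\in\F$ ($a\in\cM$, $i\le n$) be independent and uniform. For $0\le h\le n$, {\it model $h$} assigns to each $a\in\cM$ the word
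$$
Y_a^h:=\big(\langle a,g_1\rangle,\dots,\langle a,g_h\rangle,U_{a,h+1},\dots,U_{a,n}\big).
$$
Let $\cE_h(\cM)$ be the event that $\wt(Y_a^h)>d$ for all $a\in\cM$. In model $0$ the words are independent, so $\PP(\cE_0(\cM))=(1-\rho)^{|\cM|}$. In model $n$ they are words of a random linear code.

Consider the condition
\begin{equation}\label{eq:cond}
\big(1+(q-1)^2\theta\big)\kappa<I.
\end{equation}
By Lemma~\ref{l:kappa} it holds at every rate if $q=2$. For any $q$ it holds at all rates $R\ge R_+(q)$, for a suitable $R_+(q)<1$, because $\kappa<\log q-I\to0$ as $R\to1$. The constant $R_-(q)$ is chosen in the proof of Lemma~\ref{l:long}. For the rest of the section we assume that
\begin{equation}\label{eq:hyp}
\text{either \eqref{eq:cond} holds on $[R_1,R_2]$, or $R_2\le R_-(q)$.}
\end{equation}

\begin{prop}\label{p:repl}
There is $\varepsilon>0$ such that for every $c_0>0$ there is $c>0$ with the following property. If $c_0n\le\lambda\le(\kappa+\varepsilon)n$, then
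$$
\big|\PP(\cE_n(\cM))-(1-\rho)^{|\cM|}\big|=O(e^{-(\kappa+c)n}).
$$
\end{prop}

The proof rests on three lemmas. Models $h-1$ and $h$ differ only in coordinate $h$. Let $A_h$ be the set of those $a\in\cM$ whose word has weight exactly $d$ outside this coordinate.

\begin{lem}\label{l:step}
For $1\le h\le n$,
$$
\big|\PP(\cE_h(\cM))-\PP(\cE_{h-1}(\cM))\big|\le\max_{h'\in\{h-1,h\}}\PP\big(\cE_{h'}(\cM)\cap\{A_h\text{ is linearly dependent}\}\big).
$$
\end{lem}

\begin{proof}
Condition on all coordinates other than the $h$-th. If some word has weight less than $d$ on these coordinates, both events fail. Otherwise each event says that coordinate $h$ is non-zero for all $a\in A_h$. If $A_h$ is linearly independent, this has conditional probability $(1-1/q)^{|A_h|}$ in both models.
\end{proof}

Fix $h$ and $h'\in\{h-1,h\}$. For a circuit $\Gamma\subset\cM$, let $D(\Gamma)$ be the event that $\Gamma\subset A_h$ and that coordinate $h$ of $Y_a^{h'}$ is non-zero for all $a\in\Gamma$. The event on the right-hand side of Lemma~\ref{l:step} implies $D(\Gamma)$ for some circuit $\Gamma$. Put $\Sigma_\ell:=\sum_{|\Gamma|=\ell}\PP(D(\Gamma))$.

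\begin{lem}\label{l:circ}
Fix $j\ge4$. There is $u=((q-1)^2\theta+o(1))\lambda$ such that
\begin{align*}
\Sigma_3&\le n^{O(1)}e^{-\kappa n},\\
\Sigma_\ell&\le n^{O_j(1)}e^{-(\kappa+c)n}&&(4\le\ell<j),\\
\Sigma_\ell&\le n^{O_j(1)}e^{-In}\big(1+(q-1)\theta^j\big)^n\frac{u^{\ell-1}}{(\ell-1)!}&&(\ell\ge j).
\end{align*}
\end{lem}

\begin{proof}
Let $b_i$ be the probability that a uniform vector in $\F^n$ has weight $i$. The ratios $b_{i-1}/b_i$ increase with $i$, and they equal $z_1+o(1)$ for $i=d-O(1)$. Hence $b_d=(1-z_1+o(1))\rho$. By \eqref{eq:ident}, a uniform vector in $\F^{n-1}$ has weight $d$ with probability
$$
\varrho=q(1-d/n)b_d=(q\theta+o(1))\rho.
$$
In particular, $\varrho\ge n^{-O(1)}q^{-k}$.

Let $\Gamma=\{a_1,\dots,a_\ell\}$ be a circuit, and write $a_\ell=\sum_{s<\ell}c_sa_s$ with all $c_s\neq0$. The words of $a_1,\dots,a_{\ell-1}$ are independent and uniform. Take $3\le i\le\ell$, and condition on the $\ell-i$ words of $a_i,\dots,a_{\ell-1}$. Outside coordinate $h$, the words of $c_1a_1,\dots,c_{i-1}a_{i-1}$ and $a_\ell$ are then distributed as in the definition of $P_i$, with $J=[h-1]$. (By the word of $c_sa_s$ we mean $c_sY_{a_s}^{h'}$.) Insert independent uniform symbols in position $h$; they all vanish with probability $q^{-i}$. This shows that $\PP\{\Gamma\subset A_h\}\le\varrho^{\ell-i}q^iP_i$. Taking coordinate $h$ into account,
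$$
\PP(D(\Gamma))\le(1-1/q)^{\ell-1}\varrho^{\ell-i}q^iP_i.
$$
There are at most $((q-1)|\cM|)^{\ell-1}/(\ell-1)!$ circuits of size $\ell$. With $u:=(q-1)^2|\cM|\varrho/q$, we get
$$
\Sigma_\ell\le\frac{u^{\ell-1}}{(\ell-1)!}\,q^i\varrho^{1-i}P_i.
$$
Now apply \eqref{eq:P34} with $i=3$, $i=4$ and $i=j$, noting that $u=O(n^2)$.
\end{proof}

\begin{lem}\label{l:long}
There are constants $\varepsilon>0$ and $j\ge4$ such that, whenever $\lambda\le(\kappa+\varepsilon)n$,
$$
\PP\Big(\cE_{h'}(\cM)\cap\bigcup_{|\Gamma|\ge j}D(\Gamma)\Big)=O(e^{-(\kappa+\varepsilon)n}).
$$
\end{lem}

\begin{proof}
Given $\varepsilon$, choose $j$ so that $(q-1)\theta^j\le\varepsilon$ on $[R_1,R_2]$. Lemma~\ref{l:circ} gives
\begin{equation}\label{eq:long}
\Sigma_\ell\le n^{O(1)}e^{-(I-\varepsilon)n}\frac{u^{\ell-1}}{(\ell-1)!}\qquad(\ell\ge j).
\end{equation}
The sum of these bounds is at most $\exp\big((-I+\varepsilon+(q-1)^2\theta(\kappa+\varepsilon)+o(1))n\big)$. Under \eqref{eq:cond}, this proves the lemma for small $\varepsilon$.

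Now let $R_2\le R_-(q)$. We choose $R_-(q)$ so small that for all rates $R\le R_-(q)$,
\begin{equation}\label{eq:lowrate}
\kappa\ge0.9I,\qquad I\le\frac1{32},\qquad 2(q-1)^2\theta\le0.1,\qquad 2q(q-1)^2\theta I\le\frac{\theta^2}{100q}.
\end{equation}
This is possible by Lemma~\ref{l:kappa} and the bound $I\le(q-1)\theta^2$. Take $\varepsilon$ with $3\varepsilon\le I-\kappa$ on $[R_1,R_2]$. Then $\lambda\le In$ and $u\le2(q-1)^2\theta\lambda$, and the bounds of Lemma~\ref{l:circ} add up to at most $e^{-In/2}$. We improve \eqref{eq:long} by showing that $\cE_{h'}(\cM)$ remains unlikely given $D(\Gamma)$.

For a subspace $E\subset\F^k$, let $\cG_E$ be the event that, for every non-zero $e\in E$, at least $n/8$ of the symbols $\langle e,g_i\rangle$ with $i\le n/2$ are non-zero. By Hoeffding's inequality, $\cG_{\F^k}$ fails with probability $O(q^ke^{-n/16})=O(e^{-In})$.

Fix a circuit $\Gamma$ of size $\ell$, with span $E$. Let $\cF$ be the $\sigma$-field generated by all $\langle e,g_i\rangle$ with $e\in E$ and all $U_{a,i}$ with $a\in\Gamma$. Both $D(\Gamma)$ and $\cG_E$ belong to $\cF$. We claim that on $\cG_E$,
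\begin{equation}\label{eq:claim}
\PP\big(\cE_{h'}(\cM\setminus E)\mid\cF\big)\le e^{-\lambda}+q^\ell e^{-\theta^2n/(100q)}.
\end{equation}
In model $0$ the conditional probability is $(1-\rho)^{|\cM\setminus E|}\le e^{-\lambda}+q^\ell\rho$. The proof of Lemma~\ref{l:step} applies to $\cM\setminus E$ conditionally on $\cF$, with dependence replaced by dependence modulo $E$. To bound the error at coordinate $i\le h'$, we therefore sum over the sets $\Gamma'\subset\cM\setminus E$ that are minimally dependent modulo $E$. Such a set has at least two elements.

For $|\Gamma'|\ge3$, the proof of Lemma~\ref{l:circ} applies with two changes. The number of sets is multiplied by at most $|E|\le q^\ell$, and the shift $y$ acquires an $\cF$-measurable summand. Since $P_3,P_4,P_j$ are maxima over $y$, these sets contribute at most $q^\ell e^{-In/2}$.

If $\Gamma'=\{a,a'\}$, then $a'$ is proportional to $a+e$ for some non-zero $e\in E$. There are at most $q^\ell|\cM|$ such pairs. We apply \eqref{eq:pair} with $J=[i-1]$ and $y=(\langle e,g_1\rangle,\dots,\langle e,g_n\rangle)$, after inserting a coordinate as before. Here $s\ge n/8$: for $i\le n/2$ because $n-|J|\ge n/2$, and for $i>n/2$ because $\cG_E$ holds. So the pairs contribute at most $q^\ell n^{O(1)}e^{-\theta^2n/(64q)}$. Summing over $i$ and using $I\ge\theta^2/2$, we obtain \eqref{eq:claim}.

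By \eqref{eq:long} and \eqref{eq:claim}, the probability in the lemma is at most
$$
O(e^{-In})+n^{O(1)}e^{-(I-\varepsilon)n}\big(e^{u-\lambda}+q\,e^{qu-\theta^2n/(100q)}\big).
$$
By \eqref{eq:lowrate}, both exponents in the last bracket are non-positive. Since $I-\varepsilon\ge\kappa+2\varepsilon$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:repl}]
Take $\varepsilon$ and $j$ from Lemma~\ref{l:long}. By the three lemmas, the circuits of size at least $4$ contribute $O(e^{-(\kappa+c)n})$ to the total error. Including the circuits of size $3$, we get
\begin{equation}\label{eq:first}
\big|\PP(\cE_h(\cM'))-(1-\rho)^{|\cM'|}\big|\le n^{O(1)}e^{-\kappa n}
\end{equation}
for all $h$ and all $\cM'\subset\cM$.

It remains to improve the bound for circuits of size $3$. Let such a circuit $\Gamma$ span the plane $E$. A uniformly random complement of $E$ in $\F^k$ contains each vector outside $E$ with probability $q^{-2}$. So there is a complement $E'$ for which $\cM':=\cM\cap E'$ has at least $(|\cM|-q-1)/q^2$ elements. In every model, the words indexed by $\cM'$ are independent of those indexed by $\Gamma$. By \eqref{eq:first} and $\lambda\ge c_0n$,
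$$
\PP\big(\cE_{h'}(\cM)\cap D(\Gamma)\big)\le\PP(D(\Gamma))\,\PP(\cE_{h'}(\cM'))\le\PP(D(\Gamma))\,e^{-c'n}
$$
for some $c'>0$. Hence these circuits contribute at most $n^{O(1)}e^{-(\kappa+c')n}$ in total.
\end{proof}

\section{The distribution of the minimal distance}\label{s:final}

We now put the pieces together. Both distribution functions vanish on $(-\infty,0)$ and jump only at integers, so it suffices to consider integers $d\ge0$.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $c_0>0$ be a small constant, and let $d_+$ be the largest integer with $\lambda_{d_+}\le c_0n$. This integer is central. For $S=B_{d_+}\setminus\{0\}$ we have $|S|q^{-n}\ge q^{-k}$. So \eqref{eq:P34} and \eqref{eq:overlap} give
$$
\beta_2\le n^{O(1)}e^{-\kappa n},\qquad \omega\le e^{-(\kappa+c)n},\qquad \beta_i\le e^{-(\kappa+c)n}\quad(i\ge3),
$$
where for the last bound we condition on $x_4,\dots,x_i$. Together with \eqref{eq:small}, this bounds the right-hand side of \eqref{eq:sieve2} by $O(e^{qc_0n-(\kappa+c_1)n})$, with $c_1>0$ independent of $c_0$. The quantities $\mu$, $\mu^i\beta_i$ and $\mu^3\omega$ count tuples in $S$, up to factors that do not depend on $S$. They therefore increase with $S$, and the same bound holds for all $1\le d\le d_+$.

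Fix $c_0\le c_1/(2q+2)$ with $c_0<\kappa$ on $[R_1,R_2]$. We have $Tp^2=\tau_d(1+O(q^{-k}))$ and $\tau_d\le\tau_{d_+}\le1$. Using \eqref{eq:small} and \eqref{eq:mu}, we conclude that for $0\le d\le d_+$ (the case $d=0$ being immediate),
\begin{align*}
\PP\{d_{\min}>d\}&=e^{-\lambda_d}\big(1-\tau_d+O(e^{-(\kappa+c)n})\big),\\
\PP\{w_{\min}>d\}&=e^{-\lambda_d}\big(1+O(e^{-(\kappa+c)n})\big).
\end{align*}
This proves the expansion.

By \eqref{eq:tau}, $\tau_de^{-\lambda_d}=O(n^{-\gamma}e^{-\kappa n})$ for central $d$ with $\lambda_d\ge1$, and this order is attained when $\lambda_d\asymp1$. Smaller $d$ are covered because $\tau_d$ is non-decreasing in $d$. For $\lambda_d>n^2$ we use the trivial bound $\tau_d=O(\lambda_d^2)$. This gives the order of the maximum and the lower bound on $\Delta(n,k)$. It also shows that
\begin{equation}\label{eq:tail}
\tau_de^{-\lambda_d}=O(e^{-(\kappa+c)n})\quad\text{whenever }\lambda_d>c_0n.
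\end{equation}

(ii) The hypothesis implies \eqref{eq:hyp}. By (i) and \eqref{eq:tail}, it suffices to show that $\Fd(d)-\Fw(d)=O(e^{-(\kappa+c)n})$ when $\lambda_d>c_0n$.

Let $\cM_0$ contain one non-zero vector from each one-dimensional subspace of $\F^k$. The matrix with columns $g_1,\dots,g_n$ has rank $k$ with probability at least $1-q^{k-n}$. Conditionally on this event, its row space is distributed as $\cC$. Hence
$$
\big|\PP\{d_{\min}>d\}-\PP(\cE_n(\cM_0))\big|\le q^{k-n}.
$$
If $\lambda_d\le(\kappa+\varepsilon)n$, Proposition~\ref{p:repl} with $\cM=\cM_0$ finishes the proof.

If $\lambda_d>(\kappa+\varepsilon)n$, then $\PP\{w_{\min}>d\}\le e^{-(\kappa+\varepsilon)n}$, and we need a similar bound for $d_{\min}$. By monotonicity we may take $d$ to be the least integer with $\lambda_d>(\kappa+\varepsilon)n$, which is central. Choose $\cM\subset\cM_0$ with $(\kappa+\varepsilon)n-1\le|\cM|\rho_d\le(\kappa+\varepsilon)n$. By Proposition~\ref{p:repl},
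$$
\PP\{d_{\min}>d\}\le q^{k-n}+\PP(\cE_n(\cM))=O(e^{-(\kappa+c)n}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allk}]
Put $r:=\min(k,n-k)$. We may assume that $r$ is larger than a constant depending on $q$. Let $\cC'$ be a uniform random code of dimension $k'$, and let $\mu(k')$ be the corresponding value of $\mu$ for $S=B_d\setminus\{0\}$. Suppose that
\begin{equation}\label{eq:three}
\rho_d\le e^{-r/4},\qquad |B_d|\ge e^{r/4},\qquad q^{-k'}\le e^{-r/4}.
\end{equation}
By \eqref{eq:sieve1} and Lemma~\ref{l:uniform}, there are $c_0,c,C>0$ depending only on $q$ such that
\begin{equation}\label{eq:crude}
\big|\PP\{\cC'\cap S=\emptyset\}-e^{-\mu(k')}\big|\le Ce^{-cr}\quad\text{if }\mu(k')\le c_0r.
\end{equation}

Suppose first that $\lambda_d\le c_0r$. Then $\rho_d\le c_0rq^{1-k}\le e^{-r/4}$. If $|B_d|<e^{r/4}$, then $\Fd(d)$ and $\Fw(d)$ are both at most $\lambda_d\le q^{k-n}|B_d|\le e^{-r/4}$. Otherwise \eqref{eq:crude} with $k'=k$, together with \eqref{eq:mu}, gives the required bound.

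Now suppose that $\lambda_d>c_0r$. Then $\PP\{w_{\min}>d\}\le e^{-c_0r}$. To bound $\PP\{d_{\min}>d\}$, we may assume that $d$ is the least integer with $\lambda_d>c_0r$. We have $|B_d|\ge q^{n-k}\ge e^{r/4}$. Also $\rho_d\le e^{-r/4}$: for $d<n/4$ this follows from Hoeffding's inequality, and for $d\ge n/4$ from $\rho_d\le4q\rho_{d-1}$.

Let $k'\le k$ be the largest dimension with $\mu(k')\le c_0r$; it exists because $\mu(1)\le1$. Since $\mu(k)\ge c_0r-1$ and $\mu(i+1)\le(q+1)\mu(i)$, we have $\mu(k')\ge c_0r/(q+1)\ge1$. In particular $q^{-k'}\le\rho_d$, so \eqref{eq:three} holds. A uniform $k'$-dimensional subspace of $\cC$ is distributed as $\cC'$. Hence \eqref{eq:crude} gives
$$
\PP\{d_{\min}>d\}\le e^{-c_0r/(q+1)}+Ce^{-cr}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{GV}]
Let $k$ be the largest integer with $(2^k-1)\rho_d\le\kappa'n$. Then $2^k\ge\kappa'n/(2\rho_d)$ and $k/n\to1-H_2(\delta)$. Moreover, $d$ is central, so $\tau_d=o(1)$. Since $\lambda_d\le\kappa'n$ and $\kappa'<\kappa(\delta)$, Theorem~\ref{main}(ii) gives $\PP\{d_{\min}>d\}=(1+o(1))e^{-\lambda_d}>0$.
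\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} A. Barg and G. D. Forney, Random codes: minimum distances and error exponents, {\it IEEE Trans. Inform. Theory} 48 (2002), 2568--2573.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, {\it Normal Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem{CR} H. H. Crapo and G.-C. Rota, {\it On the Foundations of Combinatorial Theory: Combinatorial Geometries}, MIT Press, 1970.

\bibitem{GZ} P. Gaborit and G. Z\'emor, Asymptotic improvement of the Gilbert--Varshamov bound for linear codes, {\it IEEE Trans. Inform. Theory} 54 (2008), 3865--3872.

\bibitem{Gil} E. N. Gilbert, A comparison of signalling alphabets, {\it Bell System Tech. J.} 31 (1952), 504--522.

\bibitem{HHLT} J. Hao, H. Huang, G. V. Livshyts and K. Tikhomirov, Distribution of the minimum distance of random linear codes, {\it IEEE Trans. Inform. Theory} 68 (2022), 6388--6401; arXiv:1912.12833.

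\bibitem{JV} T. Jiang and A. Vardy, Asymptotic improvement of the Gilbert--Varshamov bound on the size of binary codes, {\it IEEE Trans. Inform. Theory} 50 (2004), 1655--1664.

\bibitem{KB} R. Kaas and J. M. Buhrman, Mean, median and mode in binomial distributions, {\it Statist. Neerlandica} 34 (1980), 13--18.

\bibitem{KS} N. Kirshner and A. Samorodnitsky, A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres, {\it IEEE Trans. Inform. Theory} 67 (2021), 3509--3541.

\bibitem{Kl} B. Klartag, Poisson approximation of random lattices, arXiv:2605.10479.

\bibitem{Li} J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, {\it Math. Z.} 15 (1922), 211--225.

\bibitem{LM} N. Linial and J. Mosheiff, On the weight distribution of random binary linear codes, arXiv:1806.08392.

\bibitem{Sa} M. Saglam, Linear codes exceeding the Gilbert--Varshamov bound, arXiv:2612.08065.

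\bibitem{Sc} W. M. Schmidt, The measure of the set of admissible lattices, {\it Proc. Amer. Math. Soc.} 9 (1958), 390--403.

\bibitem{Var} R. R. Varshamov, Estimate of the number of signals in error correcting codes, {\it Dokl. Akad. Nauk SSSR} 117 (1957), 739--741.

\bibitem{VW} V. Vu and L. Wu, Improving the Gilbert--Varshamov bound for $q$-ary codes, {\it IEEE Trans. Inform. Theory} 51 (2005), 3200--3208.

\bibitem{Wh} H. Whitney, A logical expansion in mathematics, {\it Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\bibitem{YZ1} C. Yuan and R. Zhu, Improvement of the Gilbert--Varshamov bound for linear codes and quantum codes, arXiv:2601.18590.

\bibitem{YZ2} C. Yuan and R. Zhu, A $\Theta(n)$-multiplicative improvement of the Gilbert--Varshamov bound for linear and quantum codes, arXiv:2611.16447.

\end{thebibliography}

\end{document}
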